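\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,mathtools,amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Trim}{Trim}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\numberwithin{prop}{subsection}

\title{Phase retrieval from binary diffraction patterns:\\ Which pixels are dark?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coded diffraction pattern consists of the Fourier magnitudes of a signal that has been multiplied by a mask. We study a detector that compares each magnitude with one fixed threshold and reports only whether the pixel is bright or dark. For $L$ independent complex Gaussian masks, we determine the optimal accuracy of phase retrieval from these binary images, up to absolute constants. With high probability, the smallest error that can be guaranteed for all signals in $\C^n$ with norm between $1/2$ and $2$, when an adversary flips a fraction $\tau$ of the bits, has the order $\min\{1,\log(nL)/L+\tau\}$. It is attained by convex programming. Without bit flips, one eigenvector computation and one second-order cone program suffice. Thus, order $\delta^{-1}\log(n/\delta)$ masks are necessary and sufficient for an accuracy of $\delta$. Moreover, it is enough to read $C\delta^{-1}n\log(1/\delta)$ randomly chosen pixels in total, which is within a factor of order $\log(1/\delta)$ of the lower bound for arbitrary measurement vectors. The main step is a uniform estimate for the number of pixels whose magnitude lies very close to the threshold.
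\end{abstract}

\section{Introduction}\label{sec:intro}

Phase retrieval asks for a vector, up to a global phase, from the moduli of linear measurements. In diffraction imaging the measurements are Fourier coefficients, and redundancy can be created by placing masks in front of the object \cite{CLS}. We ask how accurately the object can be recovered if the detector delivers a single bit per pixel.

Our starting point is the work of Domel-White and Bodmann \cite{DWB} on phase retrieval from binary questions. Each of their questions compares the norm of a projection of the signal with a threshold. For independent, uniformly distributed subspaces of half the dimension, they achieve an accuracy of $\delta$ with $O(\delta^{-2}n\log n)$ questions for a fixed signal, and with $O(\delta^{-2}n^2\log(n/\delta))$ questions for all signals at once. A fraction $\tau$ of false answers adds $O(\sqrt n\,\tau)$ to their error bound, and they suggest that the factor $\sqrt n$ may be removable. Chen and Yuan \cite{CY} later treated thresholded magnitudes of $m$ independent real Gaussian functionals. They obtained the uniform error $O(\frac nm\log\frac mn+\tau)$ by minimizing a Hamming distance, which is not computationally feasible, and a near-optimal rate for uncorrupted bits by gradient descent. They also showed that the order $n/m$ cannot be improved.

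Both works rely on the independence of the individual measurements. A diffraction experiment does not provide it, since all pixels of a pattern are governed by the same mask. The closest result for that setting is due to Mroueh \cite{Mroueh}, building on \cite{MR}. He compares pairs of diffraction patterns with complex Gaussian masks pixel by pixel, and his theorem gives an accuracy of $\delta$ for a fixed signal with $O(\delta^{-4}\log^3 n)$ masks. For unquantized patterns, the number of masks needed by PhaseLift was bounded by $O(\log^4n)$ in \cite{CLS} and by $O(\log^2n)$ in \cite{GKK}, and the optimal order was established recently by Huang and Li \cite{HL}; see also \cite{CJWX}. Structured one-bit measurements that retain the sign were studied in \cite{DJR,DM}.

We show that binary diffraction patterns support uniform, robust and efficient recovery at the optimal rate. In the following summary, the masks are complex Gaussian, the signals satisfy $1/2\le\|x\|\le2$, and all statements about random masks hold with high probability.

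\emph{Uniform Bound.} If the number of masks satisfies
\[
 L\ge C\delta^{-1}\log(n/\delta),
\]
then a convex program recovers every signal to accuracy $\delta$ from the locations of the dark pixels. This remains true if only
\[
 m\ge C\delta^{-1}n\log(1/\delta)
\]
randomly selected pixels are read. The latter is the number of bits used in \cite{CY} for independent measurements and an intractable decoder. See Theorem~\ref{thm:main}.

\emph{Faulty Measurements.} If a fraction $\tau$ of the bits is flipped adversarially, a short sequence of convex programs achieves the error $\delta+C\tau$. The constant does not depend on the dimension, and no logarithm of $\tau$ appears.

\emph{Lower Bound.} No decoder achieves accuracy $\delta$ with fewer than $c\delta^{-1}\log(n/\delta)$ Gaussian masks, and the term $\tau$ cannot be avoided. See Theorem~\ref{thm:lower} and Corollary~\ref{cor:minimax}. We do not know whether the factor $\log(1/\delta)$ in the bound for $m$ is necessary, and our proof does not cover other mask distributions.

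Two signals at distance $\delta$ are distinguished mainly by pixels whose magnitude is within about $\delta$ of the threshold. The difficulty is to show that every signal, including one chosen after seeing the masks, has a fraction of order $\delta$ of such pixels. Cherapanamjeri and Nelson \cite{CN} proved that for Hadamard transforms with Gaussian diagonals, pixel averages of a $1$-Lipschitz function converge uniformly, with additive error $\epsilon$ after $O(\epsilon^{-2}\log^5(n/\epsilon))$ blocks. A $1$-Lipschitz bump of width $\delta$ has mean of order $\delta^2$, so a bound of this kind calls for at least $\delta^{-4}$ masks. Theorem~\ref{thm:comparison} gives the relative estimate that leads to $\delta^{-1}$. As in \cite{CN}, we reveal the masks gradually. We use the sequential coupling of Marton \cite{Marton} and Talagrand \cite{Talagrand}, together with a schedule modeled on reverse water-filling in rate-distortion theory. The schedule withholds just enough of each mask entry to keep the problem smooth at the current scale.

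The remainder of Section~\ref{sec:intro} specifies the measurements and the algorithms. Section~\ref{sec:conc} proves the concentration estimate, Section~\ref{sec:recovery} derives the recovery guarantees, and Section~\ref{sec:lower} contains the lower bounds.

\textbf{Notation:} Throughout, $n\ge2$, and $c,C$ denote positive absolute constants that may change from line to line. Numbered constants keep their values, and none of them has been optimized. We write $\|\cdot\|$ for the Euclidean norm, $x^\circ=x/\|x\|$, $t_+=\max\{t,0\}$, and $d_H$ for the normalized Hamming distance. The centered circular Gaussian law with covariance $\Sigma$ is $\CN(0,\Sigma)$. Errors are measured by
\[
 \dist(x,y)=\min_{|\theta|=1}\|x-\theta y\|.
\]
The rank-one projections onto $x$ and $y$ differ by at most $\dist(x,y)/\|x\|$ in operator norm, so our upper bounds also hold in the metric of \cite{DWB}.

\subsection{Binary Intensity Measurements}

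The set of signals is $\cl X=\{x\in\C^n:1/2\le\|x\|\le2\}$. The norm is unknown and is recovered along with the direction.

\begin{definition}
Given $a_1,\dots,a_m\in\C^n$, the \emph{binary measurement map} $\Phi:\C^n\to\{0,1\}^m$ has $\Phi(x)_i=1$ if $|a_i^*x|>1$ and $\Phi(x)_i=0$ otherwise. We call pixel $i$ \emph{bright} in the first case and \emph{dark} in the second.
\end{definition}

This is the binary question of \cite{DWB} for the projection onto the line spanned by $a_i$, with the threshold $\|a_i\|^2/n$ for $|a_i^*x|^2$ replaced by $1$, which is its mean in the model below.

\subsection{Measurement by Random Masks}

Let $\Omega\in\C^{d\times n}$ have entries of modulus one and orthogonal columns. Examples are the unnormalized discrete Fourier transforms in any number of variables, with or without oversampling. Let $g_{\ell j}$, $1\le\ell\le L$, $1\le j\le n$, be independent with law $\CN(0,1)$. Pixel $k$ of pattern $\ell$ corresponds to the vector $a_{\ell k}$ defined by
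\begin{equation}\label{eq:model}
 a_{\ell k}^*x=\sum_{j=1}^n\Omega_{kj}\,g_{\ell j}\,x_j .
\end{equation}
In a \emph{full readout}, $a_1,\dots,a_m$ are all $m=dL$ of these vectors. In a \emph{partial readout}, they are $m$ independent uniform draws from them. We write $\avg$ for the average over all pairs $(\ell,k)$. With $g_j=(g_{\ell j})_{\ell}\in\C^L$, orthogonality gives
\begin{equation}\label{eq:parseval}
 \avg|a_{\ell k}^*x|^2=\frac1L\sum_{j=1}^n|x_j|^2\|g_j\|^2 .
\end{equation}

\subsection{Approximate Phase Retrieval by Convex Programming}\label{subsec:alg}

Let $b\in\{0,1\}^m$ be the observed string. Suppose first that $b=\Phi(x)$. Take a unit eigenvector $u$ for the smallest eigenvalue of $\sum_{b_i=0}a_ia_i^*$, and solve the \emph{Dark Pixel Program}
\begin{equation}\label{eq:DPP}\tag{DPP}
 \underset{y\in\C^n}{\text{maximize}}\quad \re u^*y\qquad
 \text{subject to}\quad |a_i^*y|\le1\ \text{ whenever } b_i=0 .
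\end{equation}
The anchor $u$ is the null vector of Chen, Fannjiang and Liu \cite{CFL}. The program is PhaseMax \cite{BR,GS}, with the threshold in place of the measured magnitudes and with the bright pixels discarded.

For faulty measurements, we replace the constraints by a penalty as in \cite{HV}, and we use the localization and soft outlier removal of Awasthi, Balcan and Long \cite{ABL}. The absolute constants $c_1,c_2,A,K,\rho_0,\eta$ below are fixed in Section~\ref{sec:recovery}. For weights $\omega\in[0,1]^m$ and $\rho>0$, define the concave function
\begin{equation}\label{eq:J}
 J_{\rho,\omega}(y)=\re u^*y-\frac{60}{c_1\rho m}\sum_{b_i=0}\omega_i\,(|a_i^*y|-1)_+ .
\end{equation}
For $I\subset\{1,\dots,m\}$ and $k>0$, let $\Trim(I,k)$ be a solution of the semidefinite program
\[
 \underset{\omega\in[0,1]^m}{\text{maximize}}\quad\sum_i\omega_i\qquad\text{subject to}\quad
 \omega_i=0\text{ for }i\notin I,\quad \frac1m\sum_i\omega_ia_ia_i^*\preceq k\,\mathrm{Id}.
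\]
Given a target accuracy $\delta$ and an upper bound $\tau$ for the fraction of flipped bits, set $\rho_*=\max\{\rho_0\delta,\tau/c_2\}$ and $\rho_s=2^{-s}\rho_0$. The \emph{robust algorithm} returns $0$ if $\rho_*>\rho_0$. Otherwise, it proceeds as follows.
\begin{enumerate}
\item[(1)] Put $\omega=\Trim(\{1,\dots,m\},1+\eta)$. Let $u$ be a unit eigenvector for the smallest eigenvalue of $\sum_{b_i=0}\omega_ia_ia_i^*$, and let $y_0$ maximize $J_{\rho_0,\omega}$.
\item[(2)] For $s=1,2,\dots$, as long as $\rho_s\ge\rho_*$, put
\[
 I_s=\big\{i:\big||a_i^*y_{s-1}|-1\big|\le A\rho_s\big\},\qquad \omega=\Trim(I_s,K\rho_s),
\]
and let $y_s$ maximize $J_{\rho_s,\omega}$. Return the last $y_s$.
\end{enumerate}
This takes one eigenvector computation and $O(\log(1/\delta))$ semidefinite and second-order cone programs of size polynomial in $m$ and $n$.

\section{Uniform concentration near the threshold}\label{sec:conc}

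This section concerns the full readout. For $x,v\in\C^n$, let $\mu_{x,v}$ be the empirical distribution of the points $(a_i^*x,a_i^*v)\in\C^2$. Write $\xi_j=(x_j,v_j)\in\C^2$, regarded as a column, and $\Gamma=\sum_j\xi_j\xi_j^*$. For fixed $x$ and $v$, each of these points has the law $\gamma_{x,v}=\CN(0,\Gamma)$. We compare the two measures on the following functions.

\setcounter{prop}{0}
\begin{definition}
For integers $q\ge0$, put $\sigma_q=4\cdot2^{-q}$ and $\|(z,w)\|_q^2=|z|^2/\sigma_q^2+|w|^2$. A \emph{test function of order $Q$} is a function $f:\C^2\to[0,1]$ that is $1$-Lipschitz for $\|\cdot\|_Q$ and, if $Q\ge1$, vanishes whenever $\big||z|-1\big|>2\sigma_Q$.
\end{definition}

Fix $Q$ with $2^Q\le L$ and a test function $f$ of order $Q$. The comparison has three steps:
\begin{enumerate}
\item[(1)] We reveal the masks in $Q+1$ stages, so that after $q\le Q$ stages the hidden part of $a_{\ell k}^*x$ has a standard deviation of order $\sigma_q$.
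\item[(2)] Averaging over the hidden part smooths $f$ and makes its Lipschitz constant geometrically small in the early stages.
\item[(3)] Within a stage, the influence of choosing $(x,v)$ after seeing the masks is bounded by a coupling with unbiased Gaussian increments.
\end{enumerate}

\subsection{A schedule for revealing the masks}

Call $(x,v)$ a \emph{grid pair} if $1/5\le\|x\|\le4$, $\|v\|\le1$, and the real and imaginary parts of all coordinates are integer multiples of $1/(100nL^2)$. The number $K_0$ of possible values of $(j,\xi_j)$ is at most $(nL)^C$.

\begin{lem}\label{lem:schedule}
For each grid pair there are powers of two $\frac12=N_0\le N_1\le\dots\le N_Q\le2n$ such that the numbers
\[
 p_j^q=\|\xi_j\|_q^2,\qquad r_j^q=\min\Big\{1,\frac1{N_qp_j^q}\Big\}
\]
satisfy $1=r_j^0\ge r_j^1\ge\dots\ge r_j^Q$ and
\begin{equation}\label{eq:schedule}
 \frac{\sigma_q^2}{400}\le\sum_jr_j^q|x_j|^2\le\sigma_q^2,\qquad
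 \sum_jr_j^qp_j^q\le2,\qquad \#\{j:r_j^q<1\}\le2N_q .
\end{equation}
\end{lem}
\begin{proof}
Define
\[
 \Theta_q(N)=\sum_j\frac{|x_j|^2}{\sigma_q^2}\min\Big\{1,\frac1{Np_j^q}\Big\}
 =\sum_{x_j\ne0}\min\Big\{\frac{|x_j|^2}{\sigma_q^2},\ \frac{|x_j|^2}{N(|x_j|^2+\sigma_q^2|v_j|^2)}\Big\},
\]
and let $N_q$ be the least $N\in\{\frac12,1,2,4,\dots\}$ with $\Theta_q(N)\le1$. The function $\Theta_q(N)$ is nondecreasing in $q$, nonincreasing in $N$, and at most $n/N$. Hence $N_q$ is nondecreasing and at most $2n$, and $r_j^q$ is nonincreasing in $q$. Since $p_j^0\le2$, we have $\Theta_0(\frac12)=\|x\|^2/16\in[\frac1{400},1]$. It follows that $N_0=\frac12$ and $r_j^0=1$.

If $N_q>\frac12$, then $\Theta_q(N_q)\ge\frac12\Theta_q(N_q/2)>\frac12$. Otherwise $\Theta_q(N_q)\ge\Theta_0(\frac12)$. This proves the first part of \eqref{eq:schedule}. The second follows from $\|v\|\le1$. The third follows from the second, because $r_j^qp_j^q=1/N_q$ whenever $r_j^q<1$.
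\end{proof}

The \emph{type} of a grid pair is $(\Gamma,N_0,\dots,N_Q)$. There are at most $(nL)^C$ matrices $\Gamma$ and at most $2^{Q+\log_2n+4}\le16nL$ nondecreasing sequences $(N_q)$, so the number of types is at most $(nL)^C$. Once the type is fixed, $r_j^q$ is a function of $\xi_j$ alone.

We realize the masks as $g_j=B_j(1)$, where $B_1,\dots,B_n$ are independent Brownian motions in $\C^L$ with $B_j(t)\sim\CN(0,t\,\mathrm{Id})$. Set $r_j^{Q+1}=0$. For $0\le q\le Q+1$, the revealed part of a pixel and the hidden covariance are
\[
 \zeta_{\ell k}^q=\sum_j\Omega_{kj}\,B_{j\ell}(1-r_j^q)\,\xi_j,\qquad \Sigma_q=\sum_jr_j^q\,\xi_j\xi_j^* .
\]

\subsection{Continuity of the smoothed test function}

For $\zeta\in\C^2$ and $\Sigma\succeq0$, define
\[
 F(\zeta,\Sigma)=\big(\E f(\zeta+G)^2\big)^{1/2},\qquad G\sim\CN(0,\Sigma).
\]
The two ends of the schedule give the quantities that we wish to compare:
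\begin{equation}\label{eq:ends}
 \avg F(\zeta^0_{\ell k},\Sigma_0)^2=\gamma_{x,v}(f^2),\qquad
 \avg F(\zeta^{Q+1}_{\ell k},\Sigma_{Q+1})^2=\mu_{x,v}(f^2).
\end{equation}

\begin{lem}\label{lem:lip}
For every grid pair and $0\le q\le Q$, the function $F(\cdot,\Sigma_{q+1})$ is $C2^{-(Q-q)/2}$-Lipschitz for $\|\cdot\|_q$.
\end{lem}
\begin{proof}
For $q=Q$ the function is $f$ itself. Let $q<Q$. By \eqref{eq:schedule}, we can write $G=(s\theta,\alpha\theta+\alpha'\theta')$ with independent $\theta,\theta'\sim\CN(0,1)$, where $s\ge\sigma_q/40$ and $|\alpha|\le1$. Let $\varphi(\theta)=\pi^{-1}e^{-|\theta|^2}$. After the substitution $y=z+s\theta$, the number $F((z,w),\Sigma_{q+1})$ is the $L^2$ norm, for Lebesgue measure in $y$ and Gaussian measure in $\theta'$, of
\[
 \Psi_{z,w}(y,\theta')=f\Big(y,\ w+\alpha\frac{y-z}s+\alpha'\theta'\Big)\,\frac1s\,\varphi\Big(\frac{y-z}s\Big)^{1/2}.
\]
The first argument of $f$ no longer depends on $z$. Put $\cl A=\{y:||y|-1|\le2\sigma_Q\}$. The function $f$ is bounded by one, is $1$-Lipschitz in its second argument, and vanishes for $y\notin\cl A$. Also, $|\nabla\varphi^{1/2}|=|\theta|\varphi^{1/2}$. So the derivative of $\Psi_{z,w}$ along a segment with velocity $(\dot z,\dot w)$ is bounded almost everywhere by
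\[
 \mathbf 1_{\cl A}(y)\Big(|\dot w|+(1+|\theta|)\frac{|\dot z|}s\Big)\frac{\varphi(\theta)^{1/2}}s,\qquad\theta=\frac{y-z}s .
\]
By Minkowski's inequality, the square of the Lipschitz constant is at most
\[
 C\sup_z\E\big[\mathbf 1_{\cl A}(z+s\theta)(1+|\theta|)^2\big]\le C\sup_z\int_{(\cl A-z)/s}e^{-|\theta|^2/2}\,d\theta .
\]
Any circle meets a disc of radius $t$ in length at most $2\pi t$, so the integral of $e^{-|\theta|^2/2}$ along any circle is at most $C$. The domain of integration consists of concentric circles whose radii fill an interval of length at most $4\sigma_Q/s$. The last expression is therefore at most $C\sigma_Q/s\le C2^{-(Q-q)}$.
\end{proof}

\subsection{The change during one stage}

The next lemma allows the pair to depend on the masks. We write $\PP_E$ and $\E_E$ for probability and expectation conditioned on an event $E$.

We use Talagrand's inequality \cite{Talagrand} in the form given by its coordinatewise proof. If a probability measure $\nu$ has density $\lambda$ with respect to $\CN(0,h\,\mathrm{Id})$, then the increasing triangular (Knothe--Rosenblatt) map $T$ from $\nu$ to this Gaussian law satisfies
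\begin{equation}\label{eq:T2}
 \int\|y-Ty\|^2\,d\nu\le h\int\log\lambda\,d\nu .
\end{equation}
Since $T$ is built from conditional distribution functions, it depends measurably on any parameters of $\lambda$.

\begin{lem}\label{lem:stage}
Fix a type. Let $\PP(E)\ge e^{-t}$, and let $(x,v)$ be a grid pair of this type that is chosen on $E$ as an arbitrary measurable function of the masks. Then the numbers
$V_q=\big(\E_E\avg F(\zeta^q_{\ell k},\Sigma_q)^2\big)^{1/2}$ satisfy
\[
 |V_{q+1}-V_q|\le C2^{-(Q-q)/2}\sqrt{\frac{\log(nL)+t}L},\qquad0\le q\le Q .
\]
\end{lem}
\begin{proof}
Order the coordinates $j_1,\dots,j_n$ by decreasing $p_j^q$, breaking ties by the index, and put
\[
 \beta_s=r_{j_s}^qp_{j_s}^q=\min\{p_{j_s}^q,1/N_q\},\qquad h_s=r_{j_s}^q-r_{j_s}^{q+1},\qquad\beta_{n+1}=0.
\]
Then $\beta_s$ is nonincreasing, $\beta_1\le1/N_q$, and $\sum_s\beta_s\le2$. The indices with $r_j^q<1$ come first, and there are at most $2N_q$ of them. Let
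\[
 s'=\min\{n,\max\{s,2N_q\}\},\qquad\pi_s=(j_i,\xi_{j_i})_{i\le s'} .
\]
The list $\pi_s$ takes at most $K_0^{s'}$ values. Define
\[
 \Delta_0=\big(B_j(1-r_j^q)\big)_{j\le n},\qquad
 \Delta_s=B_{j_s}(1-r_{j_s}^{q+1})-B_{j_s}(1-r_{j_s}^q)\quad(1\le s\le n),
\]
and let $\cl F_{s-1}$ be the $\sigma$-algebra generated by $\pi_s,\Delta_0,\dots,\Delta_{s-1}$. Because the type is fixed, $\pi_1$ determines all $r_j^q$ as well as $\Sigma_q=\Gamma-\sum_j(1-r_j^q)\xi_j\xi_j^*$. Thus $\zeta^q$ and $\Sigma_q$ are $\cl F_0$-measurable, and $j_s,\xi_{j_s},\beta_s,h_s$ are $\cl F_{s-1}$-measurable.

\emph{Entropy.} Fix a possible value $\pi$ of $\pi_s$. On $\{\pi_s=\pi\}$, the variables $\Delta_0,\dots,\Delta_s$ coincide with Brownian increments $\Delta_0^\pi,\dots,\Delta_s^\pi$ whose indices and time intervals are determined by $\pi$. These are independent under $\PP$, and $\PP_E\le e^t\,\PP$. Consequently, the conditional law of $\Delta_s$ given $\cl F_{s-1}$ under $\PP_E$ has a density with respect to $\CN(0,h_s\mathrm{Id})$. Choose a version that integrates to one for every value of the conditioning variables, and let $\lambda_s$ be its value at $\Delta_s$. If $h_s=0$, this means $\lambda_s=1$.

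Put $\Pi_s=\lambda_1\cdots\lambda_s$. On $\{\pi_s=\pi\}$, this product is a function of $\Delta_0^\pi,\dots,\Delta_s^\pi$. That function has expectation one under $\PP$, as we see by integrating out $\Delta_s^\pi,\dots,\Delta_1^\pi$ in turn. Summing over $\pi$ gives $\E_E\Pi_s\le e^tK_0^{s'}$. By Jensen's inequality, the variable
\[
 Y=\log\Big(1+\sum_{s=1}^ne^{-t}K_0^{-s'}\Pi_s\Big)
\]
satisfies $\E_EY\le\log(n+1)$, and $\log\Pi_s\le s'\log K_0+t+Y$ for all $s$. Moreover,
\[
 \sum_s(\beta_s-\beta_{s+1})s'\le\sum_s\beta_s+2N_q\beta_1\le4 .
\]
Summation by parts now yields
\begin{equation}\label{eq:entropy}
 \E_E\sum_s\beta_s\log\lambda_s=\E_E\sum_s(\beta_s-\beta_{s+1})\log\Pi_s\le4\log K_0+2t+2\log(n+1).
\end{equation}
All terms are integrable: the negative part of the logarithm of a density is integrable under its own law, and the bound for $\E_E\Pi_s$ then controls the positive parts.

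\emph{Coupling.} Apply \eqref{eq:T2} conditionally on $\cl F_{s-1}$. We obtain $\Delta_s'$, a function of $\Delta_s$ and the conditioning variables, whose conditional law is $\CN(0,h_s\mathrm{Id})$ and which satisfies
\[
 \E_E\big[\|\Delta_s-\Delta_s'\|^2\mid\cl F_{s-1}\big]\le h_s\,\E_E[\log\lambda_s\mid\cl F_{s-1}].
\]
Let $\zeta'_{\ell k}=\zeta^q_{\ell k}+\sum_s\Omega_{kj_s}\Delta'_{s\ell}\,\xi_{j_s}$. The indices $j_s$ are distinct, so the orthogonality of the columns of $\Omega$ gives
\[
 \avg\|\zeta^{q+1}_{\ell k}-\zeta'_{\ell k}\|_q^2=\frac1L\sum_sp^q_{j_s}\|\Delta_s-\Delta_s'\|^2 .
\]
Conditional relative entropies are nonnegative, and $h_sp_{j_s}^q\le\beta_s$. Hence \eqref{eq:entropy} implies
\begin{equation}\label{eq:cost}
 \E_E\avg\|\zeta^{q+1}_{\ell k}-\zeta'_{\ell k}\|_q^2\le C\,\frac{\log(nL)+t}L .
\end{equation}

\emph{The coupled field is unbiased.} Fix $(\ell,k)$ and consider
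\[
 \zeta^{(s)}=\zeta^q_{\ell k}+\sum_{i\le s}\Omega_{kj_i}\Delta'_{i\ell}\,\xi_{j_i},\qquad
 \Sigma^{(s)}=\Sigma_q-\sum_{i\le s}h_i\,\xi_{j_i}\xi_{j_i}^*\succeq0 .
\]
Given $\cl F_{s-1}$, the quantities $\zeta^{(s-1)},\Sigma^{(s-1)},\Sigma^{(s)}$ are known. Since $|\Omega_{kj}|=1$, the increment $\zeta^{(s)}-\zeta^{(s-1)}$ has the conditional law $\CN(0,\Sigma^{(s-1)}-\Sigma^{(s)})$. The definition of $F$ then gives
\[
 \E_E\big[F(\zeta^{(s)},\Sigma^{(s)})^2\mid\cl F_{s-1}\big]=F(\zeta^{(s-1)},\Sigma^{(s-1)})^2 .
\]
As $\Sigma^{(n)}=\Sigma_{q+1}$, it follows that $V_q^2=\E_E\avg F(\zeta'_{\ell k},\Sigma_{q+1})^2$. The triangle inequality in $L^2$, Lemma~\ref{lem:lip} and \eqref{eq:cost} complete the proof.
\end{proof}

\subsection{Concentration for all pairs of vectors}

The errors of the stages form a geometric series, so the thinness of the shell costs nothing in the final estimate.

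\begin{thm}\label{thm:comparison}
Let $f$ be a test function of order $Q$, where $2^Q\le L$, and let $D>0$. With probability at least $1-e^{-D}$, the full readout satisfies
\begin{equation}\label{eq:comparison}
 \Big|\mu_{x,v}(f^2)^{1/2}-\gamma_{x,v}(f^2)^{1/2}\Big|\le C\sqrt{\frac{\log(nL)+D}L}
\end{equation}
for all $x,v\in\C^n$ with $1/4\le\|x\|\le4$ and $\|v\|\le1$.
\end{thm}
\begin{proof}
We may assume $\log(nL)+D\le L$, since $0\le f\le1$. Let $M$ be the number of types and $t=D+\log(4M)$. Fix a type and $\kappa>0$, and let $E$ be the event that some grid pair of this type has $\mu_{x,v}(f^2)^{1/2}>\gamma_{x,v}(f^2)^{1/2}+\kappa$. Note that $\gamma_{x,v}$ depends only on the type.

Suppose that $\PP(E)\ge e^{-t}$, and select the first such pair in a fixed enumeration. By \eqref{eq:ends} and Lemma~\ref{lem:stage},
\[
 \kappa\le V_{Q+1}-V_0\le C\sqrt{(\log(nL)+t)/L}.
\]
If $\kappa$ is twice the right-hand side, we conclude that $\PP(E)<e^{-t}$. The same argument applies to downward deviations. A union bound over the types proves \eqref{eq:comparison} for all grid pairs, with probability at least $1-\frac12e^{-D}$.

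Next, $\E e^{\|g_j\|^2/2}=2^L$ implies that $\max_j\|g_j\|^2\le5L$ with probability at least $1-\frac12e^{-D}$. On this event, $\avg|a_{\ell k}^*y|^2\le5\|y\|^2$ for all $y$, by \eqref{eq:parseval}. Given $x$ and $v$, round all real and imaginary parts toward zero. This produces a grid pair and moves each vector by at most $1/(50L^2)$. Since $\sigma_Q\ge4/L$, each of the two terms on the left of \eqref{eq:comparison} changes by at most $C/L$.
\end{proof}

\section{From concentration to accurate recovery}\label{sec:recovery}

We now analyze the algorithms, again in three steps:
\begin{enumerate}
\item[(1)] Theorem~\ref{thm:comparison} implies three counting properties, which survive a partial readout. The rest of the argument is deterministic.
\item[(2)] Trimming removes little weight, and the anchor $u$ is close to the direction of the signal.
\item[(3)] Every displacement of the signal either lowers $\re u^*y$ or pushes many dark pixels across the threshold.
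\end{enumerate}

\subsection{Counting pixels}

For any family $a_1,\dots,a_m$, we continue to write $\mu_{x,v}$ for the empirical distribution of $(z,w)=(a_i^*x,a_i^*v)$. The absolute constants $c_1\le1\le C_1$ in the next definition are supplied by the proposition that follows it.

\begin{definition}
The family is \emph{$(\epsilon,\delta)$-regular} if the following hold whenever $1/4\le\|x\|\le4$, $\|v\|=1$ and $\delta\le\rho\le1/4$.
\begin{enumerate}
\item[(R1)] For all $r\ge0$, the measures $\mu_{x,v}$ and $\gamma_{x,v}$ differ by at most $\epsilon$ on each of the sets $\{|z|\le1,|w|>r\}$ and $\{|z|>1,|w|>r\}$.
\item[(R2)] For $0\le r\le1/\epsilon$, we have $\mu_{x,v}\{||z|-1|\le\rho,\ |w|\ge r\}\le C_1\rho/(1+r)$.
\item[(R3)] If $\re (x^\circ)^*v\ge-\frac9{10}$ and $|\im(x^\circ)^*v|\le\frac1{10}$, then
\[
 \mu_{x,v}\{1-\rho\le|z|\le1,\ \re(\bar zw)\ge\tfrac1{10}\}\ge c_1\rho .
\]
\end{enumerate}
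\end{definition}

\begin{prop}\label{prop:regular}
There are absolute constants $c_1,C_1$, and for each $0<\epsilon<1$ a constant $C_\epsilon$, with the following property. Let $0<\delta\le1/4$, $D>0$ and $L\ge C_\epsilon\delta^{-1}(\log(n/\delta)+D)$. For a partial readout, assume also $m\ge C_\epsilon\delta^{-1}(n\log(1/\delta)+D)$. Then the family is $(\epsilon,\delta)$-regular with probability at least $1-e^{-D}$.
\end{prop}
\begin{proof}
We begin with the full readout. We shall apply Theorem~\ref{thm:comparison} to $O_\epsilon(\log(1/\delta))$ functions. Each is $O_\epsilon(1)$ times a test function whose order satisfies $2^Q\le8/\delta\le L$. For any prescribed $\kappa=\kappa(\epsilon)>0$, a union bound and a sufficiently large $C_\epsilon$ ensure that, with probability at least $1-\frac12e^{-D}$,
\begin{equation}\label{eq:finite}
 \big|\mu_{x,v}(f^2)^{1/2}-\gamma_{x,v}(f^2)^{1/2}\big|\le\sqrt{\kappa\delta}
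\end{equation}
for all these functions and all admissible $x,v$.

Let $(Z,W)\sim\gamma_{x,v}$ and $\alpha=(x^\circ)^*v$. Then
\begin{equation}\label{eq:regression}
 W=\alpha Z/\|x\|+\sqrt{1-|\alpha|^2}\,W',
\end{equation}
where $W'\sim\CN(0,1)$ is independent of $Z$. The densities of $|Z|$ and $|W|$ are at most $C$, and the density of $|Z|$ is at least $c$ on $[\frac34,1]$.

For (R1), choose finitely many values of $r$ that cut $[0,\infty)$ into intervals, each of which has probability at most $\epsilon/8$ for $|W|$. For each of these values, the conditions $|z|\le1$ and $|w|\le r$ partition $\C^2$ into four sets. For each such set $S$, let $f$ be the minimum of $1$ and $k$ times the Euclidean distance to $S^c$. If $k=k(\epsilon)$ is large and $\kappa$ is small, \eqref{eq:finite} gives $\mu_{x,v}(S)\ge\gamma_{x,v}(S)-\epsilon/16$. Taking complements gives upper bounds with error $3\epsilon/16$. Monotonicity in $r$ then proves (R1) with $\epsilon/2$.

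For (R2) and (R3), it suffices to treat $\rho=\sigma_Q\in[\delta/2,1/4]$ and integer $r$, at the cost of absolute factors. For (R2), use
\[
 f(z,w)=\min\big\{1,(2-||z|-1|/\rho)_+,(|w|-r+1)_+\big\}.
\]
It equals one on the set in question, and $\gamma_{x,v}(f^2)\le C\rho/(1+r)$ by \eqref{eq:regression}. If $\kappa\le\epsilon$, then \eqref{eq:finite} gives $\mu_{x,v}(f^2)\le C\rho/(1+r)$ with an absolute constant.

For (R3), let $f$ be the minimum of $1$ and the $\|\cdot\|_Q$-distance to the complement of the set in question. Consider the event
\[
 1-\tfrac23\rho\le|Z|\le1-\tfrac13\rho,\qquad\re(\bar ZW')\ge12|Z|,\qquad|W'|\le13,
\]
which has probability at least $c\rho$. On this event $|W|\le17$, and we claim that $\re(\bar ZW)\ge\frac18$. If $\re\alpha>0.9$, then $\re(\bar ZW)\ge0.9\cdot\frac9{16}\cdot\frac14>\frac18$. Otherwise $\sqrt{1-|\alpha|^2}\ge0.42$, and $\re(\bar ZW)\ge-3.6+0.42\cdot9>\frac18$. Thus $f(Z,W)\ge c$ on this event, and $\gamma_{x,v}(f^2)\ge c\rho$. For small $\kappa$, \eqref{eq:finite} gives $\mu_{x,v}(f^2)\ge c\rho$. We name the constants so that the full readout satisfies (R2) with $C_1/2$ and (R3) with $2c_1$.

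For the partial readout, condition on the masks. Each set of pixels in (R1)--(R3) is defined by a bounded number of polynomial inequalities of bounded degree in the $4n+2$ real parameters $x,v,\rho,r$. Such sets form a class of VC dimension at most $Cn$ \cite{GJ}. The relative approximation theorem \cite{LLS,HPS} states that for a class of VC dimension $V$, the empirical measure $\mu'$ of $C\theta^{-2}\delta^{-1}(V\log(1/\delta)+t)$ or more independent samples from $\mu$ satisfies
\[
 |\mu'(S)-\mu(S)|\le\theta\max\{\mu(S),\delta\}
\]
for all sets $S$ in the class, with probability at least $1-e^{-t}$. The choice $\theta=c_1\epsilon/8$ and $t=D+\log2$ gives (R1)--(R3).
\end{proof}

We can now fix the remaining constants:
\begin{gather*}
 A=\frac{320C_1}{c_1},\qquad R=\frac{96C_1A}{c_1},\qquad K=C_1AR^2,\qquad\rho_0=\frac1{4A},\\
 \eta=\min\Big\{10^{-10},\frac{c_1\rho_0}4\Big\},\qquad c_2=\min\Big\{\eta,\frac{c_1^2}{240^2K}\Big\}.
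\end{gather*}
In the next three subsections, the family is $(\epsilon,\delta)$-regular, where $\epsilon\le\min\{\eta,1/R\}$ is a sufficiently small absolute constant.

\subsection{Trimming removes little weight}

The minimax argument below follows Steinhardt, Charikar and Valiant \cite{SCV}. The passage from matrices to Gaussian vectors is also used in robust estimation, for example in \cite{DL}. For a signal $x$, write
\[
 S_\rho(x)=\{i:1-\rho\le|a_i^*x|\le1\}.
\]

\begin{lem}\label{lem:trim}
\begin{enumerate}
\item[(a)] The weights $\omega=\Trim(\{1,\dots,m\},1+\eta)$ satisfy $\sum_i(1-\omega_i)\le\eta m$.
\item[(b)] Let $x\in\cl X$, $\delta\le\rho\le\rho_0$, $\|y-x\|\le40\rho$ and $I=\{i:||a_i^*y|-1|\le A\rho\}$. Then $\omega=\Trim(I,K\rho)$ satisfies $\sum_{i\in S_\rho(x)}(1-\omega_i)\le c_1\rho m/4$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that for each $H\succeq0$ of trace one, we can delete at most $\alpha m$ indices from a set $I$ so that the numbers $s_i=a_i^*Ha_i$ sum to at most $km$ over the rest. Apply the minimax theorem to $\sum_{i\in I}\omega_ia_i^*Ha_i$, where $\omega\in[0,1]^I$ ranges over the weights with $\sum_I(1-\omega_i)\le\alpha m$. It yields one such $\omega$ that is feasible for $\Trim(I,k)$. Hence the optimal weights also satisfy $\sum_I(1-\omega_i)\le\alpha m$. To verify the supposition, we use $h\sim\CN(0,H)$, for which $\E\|h\|^2=1$ and $|a_i^*h|^2$ is exponentially distributed with mean $s_i$.

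(a) For every $h$ and $T>0$, integrating (R1) gives $\frac1m\sum_i\min\{|a_i^*h|^2,T\}\le\|h\|^2+2\epsilon T$. On the other hand, with $U=2/\eta$,
\[
 \E\min\{|a_i^*h|^2,T\}=s_i(1-e^{-T/s_i})\ge(1-e^{-T/U})\min\{s_i,U\}.
\]
Choosing $T$ large and then $\epsilon$ small, we get $\frac1m\sum_i\min\{s_i,U\}\le1+\eta$. Thus at most $\eta m$ indices have $s_i>U$, and the other $s_i$ sum to at most $(1+\eta)m$.

(b) Since $1/4\le\|y\|\le4$ and $A\rho\le1/4$, property (R2) applies to $y$ with width $A\rho$. In particular, $|I|\le C_1A\rho m$. If $s_i>R^2$, then with probability at least $e^{-1}-\frac19>\frac14$ we have both $|a_i^*h|\ge R$ and $\|h\|\le3$. Therefore
\[
 \#\{i\in I:s_i>R^2\}\le4\sup_{\|v\|=1}\#\{i\in I:|a_i^*v|\ge R/3\}\le\frac{12C_1A\rho m}R=\frac{c_1\rho m}8 .
\]
The remaining $s_i$ with $i\in I$ sum to at most $R^2|I|\le K\rho m$. So $\sum_I(1-\omega_i)\le c_1\rho m/8$.

Finally, an index $i\in S_\rho(x)\setminus I$ has $|a_i^*(y-x)|>(A-1)\rho$, and hence $|a_i^*v|\ge(A-1)/40$ for $v=(y-x)^\circ$. By (R2), there are at most $40C_1\rho m/A=c_1\rho m/8$ such indices.
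\end{proof}

\subsection{Accuracy of the anchor}

\begin{lem}\label{lem:anchor}
Let $x\in\cl X$. Suppose that either $b=\Phi(x)$ and $\omega_i=1$ for all $i$, or $d_H(b,\Phi(x))\le\eta$ and $\omega=\Trim(\{1,\dots,m\},1+\eta)$. Let $u$ be a unit eigenvector for the smallest eigenvalue of $\sum_{b_i=0}\omega_ia_ia_i^*$. Then the phase of $x$ can be chosen so that
\begin{equation}\label{eq:anchor}
 u^*x>0,\qquad\|u-x^\circ\|\le\tfrac1{10}.
\end{equation}
\end{lem}
\begin{proof}
Put $M_j=\frac1m\sum_{b_i=j}\omega_ia_ia_i^*$ for $j=0,1$, and $t=\|x\|^{-2}\in[\frac14,4]$. For a unit vector $v$, equation \eqref{eq:regression} gives
\[
 H_1(v):=\E|W|^2\mathbf 1_{|Z|>1}=e^{-t}+te^{-t}|v^*x^\circ|^2,\qquad H_0(v):=\E|W|^2\mathbf 1_{|Z|\le1}=1-H_1(v).
\]
Truncate $|a_i^*v|^2$ at $T=\eta^{-1/2}$. The flipped bits and the missing weight cost at most $2\eta T$, by Lemma~\ref{lem:trim}(a). Replacing $\mu_{x,v}$ by $\gamma_{x,v}$ costs at most $\epsilon T$, by (R1). The truncation lowers the Gaussian mean by at most $e^{-T}\le\sqrt\eta$. Hence
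\begin{equation}\label{eq:lowerM}
 v^*M_jv\ge H_j(v)-4\sqrt\eta,\qquad j=0,1 .
\end{equation}
We also have $(x^\circ)^*M_0x^\circ\le H_0(x^\circ)+5\sqrt\eta$. In the first case of the lemma, this follows from (R1), because $|a_i^*x^\circ|\le2$ on dark pixels. In the second case, it follows from $M_0+M_1\preceq(1+\eta)\mathrm{Id}$ and \eqref{eq:lowerM} for $j=1$.

Now $u^*M_0u\le(x^\circ)^*M_0x^\circ$ implies $te^{-t}(1-|u^*x^\circ|^2)\le9\sqrt\eta$. Since $te^{-t}>0.07$, the phase with $u^*x>0$ gives $\|u-x^\circ\|^2\le260\sqrt\eta<10^{-2}$.
\end{proof}

\subsection{Accuracy of the convex programs}

\begin{prop}\label{prop:program}
Let $x\in\cl X$, let $u$ be a unit vector satisfying \eqref{eq:anchor}, and let $\delta\le\rho\le1/4$.
\begin{enumerate}
\item[(a)] If $b=\Phi(x)$, then \eqref{eq:DPP} has a solution, and every solution $y$ satisfies $\|y-x\|<20\rho$.
\item[(b)] The same conclusion holds for the maximizers of $J_{\rho,\omega}$, provided that
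\[
 d_H(b,\Phi(x))\le c_2\rho,\qquad\sum_{i\in S_\rho(x)}(1-\omega_i)\le\frac{c_1\rho m}4,\qquad\frac1m\sum_i\omega_ia_ia_i^*\preceq K\rho\,\mathrm{Id}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
In case (a), let $J(y)$ equal $\re u^*y$ on the feasible set and $-\infty$ elsewhere. In case (b), let $J=J_{\rho,\omega}$. In both cases $J$ is concave and upper semicontinuous, and $J(x)$ is finite. A change of phase affects only the term $\re u^*y$. Thus it suffices to maximize over the real subspace $\cl W=\{y:\im u^*y=0\}$, which contains $x$ and every maximizer. By concavity, both claims follow once we show that
\begin{equation}\label{eq:sphere}
 J(x+20\rho v)<J(x)\qquad\text{for all unit vectors }v\in\cl W .
\end{equation}

Suppose that $u^*v\ge-\frac12$. By \eqref{eq:anchor}, the hypotheses of (R3) hold. So there is a set $G\subset S_\rho(x)$ of at least $c_1\rho m$ indices for which $z=a_i^*x$ and $w=a_i^*v$ satisfy
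\begin{equation}\label{eq:cross}
 |z+20\rho w|\ge|z|+20\rho\,\frac{\re(\bar zw)}{|z|}\ge1+\rho .
\end{equation}
In case (a), this makes $x+20\rho v$ infeasible. If instead $u^*v<-\frac12$, the objective decreases. This proves (a).

In case (b), let $T$ be the set of flipped bits. By the Cauchy--Schwarz inequality, these bits change the penalty by at most
\[
 20\rho\cdot\frac{60}{c_1\rho m}\sum_{i\in T}\omega_i|a_i^*v|\le20\rho\cdot\frac{60}{c_1\rho}\sqrt{c_2\rho\cdot K\rho}\le5\rho .
\]
All other terms of the penalty vanish at $x$ and are nonnegative. If $u^*v<-\frac12$, then $J$ therefore decreases by at least $10\rho-5\rho$. Otherwise, the total weight of $G\setminus T$ is at least $(c_1-\frac{c_1}4-c_2)\rho m\ge c_1\rho m/2$. By \eqref{eq:cross}, these indices contribute at least $30\rho$ to the penalty. Then $J$ decreases by at least $30\rho-20\rho-5\rho$, which proves \eqref{eq:sphere}.
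\end{proof}

\subsection{Uniform error bounds}

We combine these results into the main theorem.

\begin{thm}\label{thm:main}
Let $0<\delta<1/2$, $D>0$ and
\[
 L\ge C\delta^{-1}\big(\log(n/\delta)+D\big).
\]
Use either the full readout or a partial readout with $m\ge C\delta^{-1}(n\log(1/\delta)+D)$. With probability at least $1-e^{-D}$, the following hold for all $x\in\cl X$.
\begin{enumerate}
\item[(a)] Every solution $\hat x$ of \eqref{eq:DPP} with input $\Phi(x)$ satisfies $\dist(\hat x,x)\le\delta$.
\item[(b)] For all $\tau\ge0$ and all $b$ with $d_H(b,\Phi(x))\le\tau$, the output $\tilde x$ of the robust algorithm satisfies
\[
 \dist(\tilde x,x)\le\delta+C\tau .
\]
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:regular}, the family is $(\epsilon,\rho_0\delta)$-regular with the stated probability. Part (a) follows from Lemma~\ref{lem:anchor} and Proposition~\ref{prop:program}(a) with $\rho=\rho_0\delta$.

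For (b), suppose first that $\rho_*>\rho_0$. Then $\tau>c_2\rho_0$, and the error is $\|x\|\le2\le C\tau$. Otherwise $\tau\le c_2\rho_s\le\eta$ in every round. Choose the phase of $x$ according to Lemma~\ref{lem:anchor}. We claim that $\|y_s-x\|<20\rho_s$. For $s=0$, this follows from Proposition~\ref{prop:program}(b) and Lemma~\ref{lem:trim}(a), since $\eta\le c_1\rho_0/4$ and $1+\eta\le K\rho_0$. If it holds for $s-1$, then $\|y_{s-1}-x\|<40\rho_s$, so Lemma~\ref{lem:trim}(b) and Proposition~\ref{prop:program}(b) give it for $s$. The last round has $\rho_s<2\rho_*$, and the final error is less than $40\rho_*\le\delta+40\tau/c_2$.
\end{proof}

The theorem also covers errors that occur before quantization, such as miscalibrated thresholds.

\begin{cor}\label{cor:noise}
Under the assumptions of Theorem~\ref{thm:main}, the following holds with probability at least $1-e^{-D}$. Let $x\in\cl X$, and let $b_i$ indicate whether $|a_i^*x|+\nu_i>1$, where $|\nu_i|\le\nu$ for all but $\tau m$ indices. Given $\nu$ and $\tau$, the robust algorithm recovers $x$ from $b$ with error at most $C(\delta+\nu+\tau)$.
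\end{cor}
\begin{proof}
If $|\nu_i|\le\nu$, then $b_i$ can be wrong only when $||a_i^*x|-1|\le\nu$. For $\nu\le1/4$, property (R2) gives $d_H(b,\Phi(x))\le\tau+C(\nu+\delta)$, and for larger $\nu$ this bound is trivial. Use it as the bound for the fraction of flipped bits.
\end{proof}

\section{Lower bounds for the recovery error}\label{sec:lower}

It remains to show that the rate is optimal. We first consider obstructions that apply to all measurement vectors, and then show that the logarithm is necessary for Gaussian masks.

\subsection{Arbitrary measurement vectors}

The following arguments are standard. For real measurement vectors, part (b) appears in \cite{CY}.

\begin{prop}\label{prop:general}
Let $a_1,\dots,a_m\in\C^n$ be arbitrary, and consider any decoder.
\begin{enumerate}
\item[(a)] If a fraction $\tau\in(0,1]$ of the bits may be flipped, its worst-case error on $\cl X$ is at least $\tau/4$.
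\item[(b)] If $m\ge n$, its worst-case error on $\cl X$ is at least $cn/m$, even without bit flips.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $e_1,\dots,e_n$ be the standard basis. Along the segment from $e_1$ to $2e_1$, each bit changes at most once. Divide the segment into $\lceil1/\tau\rceil$ equal parts. The endpoints of one of these parts have distance at least $\tau/2$, while their strings differ in at most $\tau m$ bits. Both endpoints can thus lead to the same observation.

(b) On $\mathbb R^n$, the $m$ quadratic polynomials $|a_i^*x|^2-1$ have at most $(16em/n)^n$ sign patterns, by Warren's bound as stated in \cite{GJ}. If the error is at most $\delta$, the real signals with a given string lie in two balls of radius $2\delta$. Comparing volumes gives $2(2\delta)^n(16em/n)^n\ge2^n-2^{-n}$.
\end{proof}

\subsection{Gaussian masks}

\begin{thm}\label{thm:lower}
Consider the full readout. With probability at least $1-(nL)^{-1/2}$, there are $x,x'\in\cl X$ with
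\[
 \Phi(x)=\Phi(x'),\qquad\dist(x,x')\ge\frac1{32}\min\Big\{1,\frac{\log(nL)}L\Big\}.
\]
With probability at least $1-e^{-\sqrt n/3}$, there are unit vectors with the same properties, with $\log n$ in place of $\log(nL)$.
\end{thm}
\begin{proof}
Let $h=\frac18\min\{1,\log(nL)/L\}$, and choose $\lfloor1/h\rfloor$ disjoint intervals $(r,r+h]$ in $[1,2]$. Suppose that for some $j$, one of them contains none of $|g_{1j}|,\dots,|g_{Lj}|$. Then $e_j/r$ and $e_j/(r+h)$ have the same measurements, and their distance is at least $h/4$.

The density of $|g_{\ell j}|$ is at most one. So for each $j$ and each interval, this event has probability at least $(1-h)^L\ge(nL)^{-1/4}$. The number $X$ of such events that occur satisfies
\[
 \E X\ge\frac n{2h}(nL)^{-1/4}\ge\frac{4(nL)^{3/4}}{\log(nL)}\ge(nL)^{1/2}.
\]
Events with different $j$ are independent. Those with the same $j$ have nonpositive covariance, because $1-p-p'\le(1-p)(1-p')$. Chebyshev's inequality gives $\PP(X=0)\le1/\E X$.

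For unit vectors, let $h=\frac1{32}\min\{1,(\log n)/L\}$, and compare $e_j$ with $\sqrt{1-h^2}\,e_j+he_{j'}$, whose distance from $e_j$ is at least $h$. Their $\ell$-th patterns agree unless $\big||g_{\ell j}|-1\big|\le h(|g_{\ell j}|+|g_{\ell j'}|)$. This condition implies $\big||g_{\ell j}|-1\big|\le2h(1+|g_{\ell j'}|)$, which has probability at most $8h$. Hence all patterns agree with probability at least $(1-8h)^L\ge n^{-1/2}$. The claim follows by considering $\lfloor n/2\rfloor$ disjoint pairs $\{j,j'\}$.
\end{proof}

Together, the upper and lower bounds determine the accuracy of phase retrieval from binary diffraction patterns.

\begin{cor}\label{cor:minimax}
For the full readout of $L$ Gaussian masks, with probability at least $1-2(nL)^{-1/2}$, all $\tau\in[0,1]$ satisfy
\[
 c\min\Big\{1,\frac{\log(nL)}L+\tau\Big\}\le
 \inf_{\cl D}\ \sup_{\substack{x\in\cl X\\ d_H(b,\Phi(x))\le\tau}}\dist(\cl D(b),x)
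 \le C\min\Big\{1,\frac{\log(nL)}L+\tau\Big\},
\]
where the infimum runs over all maps $\cl D:\{0,1\}^m\to\C^n$.
\end{cor}
\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower} and Proposition~\ref{prop:general}(a). For the upper bound, apply Theorem~\ref{thm:main}(b) with $D=\log(nL)$ and $\delta=C\log(nL)/L$. If this value of $\delta$ is at least $1/2$, the decoder that always returns $0$ suffices.
\end{proof}

\end{document}
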